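\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\ov}{\overline}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Pos}{Pos}

\title[An unbounded fibre theorem]{An unbounded fibre theorem for moment problems and applications to planar sets}
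\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schm\"udgen's fibre theorem reduces a moment problem to the fibres of a bounded polynomial map. For maps to $\R^2$ we replace boundedness by a weaker condition on the range and show that this condition is necessary and sufficient. As an application we characterize the moment property for regular semi-algebraic subsets of the plane. In particular, the moment problem is solvable for a set of Mondal and Netzer on which every nonconstant polynomial is unbounded. For maps to $\R^3$ the condition is no longer sufficient.
\end{abstract}

\maketitle

\textbf{Key words:} moment problem, real algebraic geometry, plurisubharmonic functions

\section{Introduction}

Two general theorems decide most of the known cases of the moment problem on unbounded semi-algebraic sets. The first is the fibre theorem of K. Schm\"udgen \cite{schm2003}, see also \cite{netzer}, \cite[Chapter 4]{marshall}. It was extended to quadratic modules by J. Cimpri\v c, M. Marshall and T. Netzer \cite{cmn} and to finitely generated algebras in \cite[Theorem 3]{schm2015}. All these versions need nonconstant {\it bounded} polynomials. The second is C. Scheiderer's theorem on stable preorderings \cite{sch2005}. It excludes the moment property in dimension at least two if the polynomials of each given growth form a {\it finite-dimensional} space. P. Mondal and T. Netzer \cite{mn} constructed regular subsets of $\R^2$ to which neither theorem applies, and left their moment problem open; see also \cite{ps2}.

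In this paper we determine all closed semi-algebraic sets $S\subseteq\R^2$ such that the fibre theorem holds for every pair $(h_1,h_2)$ with values in $S$, in every finitely generated algebra (Theorem \ref{main}). We call these sets slim. The result contains the bounded fibre theorem (Corollary \ref{products}), and it covers sets without any nonconstant bounded polynomial. In Section \ref{plane} it is applied, together with its variant Theorem \ref{curves}, to close the gap between the two theorems for regular planar sets (Theorem \ref{planethm} and Example \ref{mnexample}). Section \ref{sharp} shows that slimness is necessary, and that it does not suffice for triples. The exact condition for three or more functions remains open.

The idea is to replace the missing bounded polynomials by holomorphic functions on a partial compactification of $\C^2$. The compactifications in Section \ref{compactification} are those of D. Plaumann and C. Scheiderer \cite{ps1}. The exhaustion function in Section \ref{exhaustion} follows an idea of T. Ueda \cite{ueda}, who treated neighbourhoods of smooth curves. T. Koike \cite{koike} extended it to certain nodal curves; we need arbitrary dual graphs and an additional curvature estimate. In Section \ref{continuity} we combine this function with H. Skoda's division theorem \cite{skoda} to prove that the relevant positive functionals are automatically continuous.

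We now collect notation and known facts. All algebras are commutative and unital. For a finitely generated real algebra $\cA$ with character set $\hat\cA$ and a preordering $\cT$ of $\cA$, put $\cK(\cT)=\{x\in\hat\cA: f(x)\ge0 \text{ for } f\in\cT\}$. We say that $\cT$ has {\it (MP)}, resp. {\it (SMP)}, if each $\cT$-positive linear functional is the integral of a positive measure on $\hat\cA$, resp. on $\cK(\cT)$. By Haviland's theorem, a functional has a representing measure on a closed set $Y\subseteq\hat\cA$ if and only if it is nonnegative on $\Pos(Y)=\{f\in\cA:f\ge0\text{ on }Y\}$.

For a cone $\cM$, let $\ov\cM$ be the set of elements on which all $\cM$-positive functionals are nonnegative. We use the bounded fibre theorem in the following form \cite[Section 2]{cmn}. If $\cM$ is a quadratic module of a real algebra $\cB$ of countable dimension, $b\in\cB$, and $\gamma\pm b\in\ov\cM$ for some $\gamma>0$, then
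\begin{align}\label{F}
\ov\cM=\bigcap\nolimits_{\xi\in\R}\ \ov{\cM+(b-\xi)\cB}.
\end{align}
The assumption holds if $\cB$ is finitely generated, $\cM$ is a finitely generated preordering and $b$ is bounded on $\cK(\cM)$. The real zero set of a polynomial $g$ is denoted by $\cZ(g)$. The letters $c,C$ denote positive constants which may change from line to line.

\section{The fibre theorem over slim sets}\label{statement}

In this section $\cA$ is a finitely generated real algebra, $\cT$ is a finitely generated preordering of $\cA$, and $\h=(h_1,\dots,h_m)\in\cA^m$. For $\lambda\in\R^m$ let
$$\cT_\lambda=\cT+\sum\nolimits_j(h_j-\lambda_j)\cA .$$
If $\lambda\notin\h(\cK(\cT))$, then $\cT_\lambda=\cA$ by the Positivstellensatz.

\begin{dfn}
For a semi-algebraic set $S\subseteq\R^m$ and $d\in\N_0$, let $B_d(S)$ be the space of restrictions to $S$ of polynomials $p$ such that $p(x)(1+\|x\|)^{-d}$ is bounded on $S$. We call $S$ {\rm slim} if for each real algebraic set $V$ such that $S\cap V$ is infinite, some space $B_d(S\cap V)$ is infinite-dimensional.
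\end{dfn}

Bounded sets are slim. It suffices to test irreducible $V$ in which $S\cap V$ is Zariski dense, because one can multiply by a polynomial vanishing on the other components. If such a $V$ is a curve, the condition is the virtual compactness of \cite{sch2003}:
\begin{align}\label{vc}
\begin{array}{l}\text{some point at infinity of the nonsingular projective model of $V$}\\ \text{is not a limit of points of $S\cap V$.}\end{array}
\end{align}
Indeed, the elements of $B_d(S\cap V)$ have poles of bounded order at those limits, so this space is finite-dimensional if (\ref{vc}) fails. If (\ref{vc}) holds, then even $B_0(S\cap V)$ is infinite-dimensional by the Riemann--Roch theorem, since $\R[V]$ has finite codimension in its normalization.

Our main result is the following.

\begin{thm}\label{main}
For a closed semi-algebraic set $S\subseteq\R^2$ the following are equivalent:\\
(i) $S$ is slim.\\
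(ii) For all $\cA$, $\cT$ and $\h=(h_1,h_2)$ with $\h(\cK(\cT))\subseteq S$, the preordering $\cT$ has (SMP) (resp. (MP)) if and only if $\cT_\lambda$ has (SMP) (resp. (MP)) for all $\lambda\in\h(\cK(\cT))$.
\end{thm}

Applying the theorem to one pair after another gives

\begin{cor}\label{products}
Let $\h\in\cA^{2k}$ and $\h(\cK(\cT))\subseteq S_1\times\dots\times S_k$, where the $S_j\subseteq\R^2$ are slim closed semi-algebraic sets. Then $\cT$ has (SMP) (resp. (MP)) if and only if all $\cT_\lambda$ do.
\end{cor}

For bounded $S_j$ this is \cite[Theorem 3]{schm2015}. The reformulations given there in terms of quotient algebras remain valid, since they rest on \cite[Proposition 4]{schm2015}, which does not involve boundedness. The same proposition shows that (SMP) and (MP) pass from $\cT$ to $\cT+\mathcal I$ for any ideal $\mathcal I$. This gives all ``only if'' assertions concerning fibres and curves.

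There is also a version which assumes nothing about curves. Consider the following condition on a closed semi-algebraic set $S_0\subseteq\R^2$:
\smallskip

(R) {\it $S_0$ has interior points, it agrees with the closure of its interior outside a bounded set, and $\dim B_d(S_0)=\infty$ for some $d$.}

\begin{thm}\label{curves}
Suppose that $S_0$ satisfies (R) and $\h(\cK(\cT))\subseteq S_0$. Then $\cT$ has (SMP) (resp. (MP)) if and only if $\cT+q(\h)\cA$ does for every nonzero $q\in\R[x,y]$.
\end{thm}

Both theorems depend on the next proposition. Its proof occupies Sections \ref{compactification}--\ref{proofkey}. The implication (ii)$\to$(i) of Theorem \ref{main} is proved in Section \ref{sharp}.

\begin{prop}\label{key}
Suppose that $S_0$ satisfies (R).\\
(i) Let $0\ne g\in\R[x,y]$ and $\h(\cK(\cT))\subseteq S_0\cup\cZ(g)$. Then there is an $N\in\N$ such that
$$g(\h)^{2N}\cdot\bigcap\nolimits_{q\neq0}\ov{\cT+q(\h)\cA}\ \subseteq\ \ov\cT .$$
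(ii) There is a bounded continuous map $G=(G_1,\dots,G_r):S_0\to\R^r$ with the following properties. Each level set of $G$ lies in a set $\cZ(q)$, $q\neq 0$. Each polynomial in $x,y,G_1,\dots,G_r$ is the pointwise limit on $S_0$ of a sequence from $\R[x,y]$ which is dominated on $S_0$ by a single polynomial.
\end{prop}

\begin{proof}[Proof of Theorem \ref{curves}]
Put $Y=\cK(\cT)$ (resp. $Y=\hat\cA$). If all $\cT+q(\h)\cA$ have the property in question, their closures contain $\Pos(Y)$. Proposition \ref{key}(i) with $g=1$ gives $\Pos(Y)\subseteq\ov\cT$, and Haviland's theorem applies.
\end{proof}

\begin{proof}[Proof of the implication (i)$\to$(ii) of Theorem \ref{main}]
Put $Y=\cK(\cT)$ in the case of (SMP) and $Y=\{x\in\hat\cA:\h(x)\in S\}$ in the case of (MP). Suppose that all $\cT_\lambda$ have the property in question. A measure representing a $\cT_\lambda$-positive functional is supported on $\{\h=\lambda\}$. Hence $\Pos(Y)\subseteq\ov{\cT_\lambda}$ for all $\lambda\in\R^2$.

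{\it Step 1: curves.} Let $q\ne0$, and let $V_1,\dots,V_l$ be the irreducible curves in $\cZ(q)$ which meet $S$ in an infinite set. The space $B_0(S\cap V_j)$ is infinite-dimensional, and the polynomials vanishing on the other curves give a subspace of finite codimension of $\R[V_j]$. So there is a polynomial $v_j$ which is bounded and nonconstant on $S\cap V_j$ and vanishes on the other curves. Then $v=\sum v_j$ is bounded on $S\cap\cZ(q)$ and has finite level sets there. Applying (\ref{F}) first to $v(\h)$ and then to $h_1$ and $h_2$, we get
\begin{align}\label{oncurves}
\Pos(Y)\subseteq\ov{\cT+q(\h)\cA}\quad\text{for all } q\neq0 .
\end{align}

Let $S_0$ be the closure of the interior of $S$, and choose $g\ne0$ with $S\subseteq S_0\cup\cZ(g)$. By the Cauchy--Schwarz inequality, a positive functional which vanishes at an even power of $g(\h)$ annihilates $g(\h)\cA$. If $S_0$ is empty, then $-g(\h)^{2N}\in\cT$ for some $N$, so (\ref{oncurves}) finishes the proof. Otherwise $S_0$ satisfies (R).

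{\it Step 2: density.} Let $\sigma$ be a signed measure on $S_0$ which integrates all polynomials and annihilates them. We show that $\sigma=0$. By Proposition \ref{key}(ii) and the Weierstrass theorem, $\sigma$ annihilates $\varphi(G)p$ for all continuous $\varphi$ and all $p\in\R[x,y]$. Disintegrate $\sigma$ along $G$. Almost every component annihilates $\R[x,y]$ and lives on a set $S\cap\cZ(q)$. Disintegrate such a component along the polynomial $v$ of Step 1. Almost all of the new components annihilate $\R[x,y]$ and have finite support, so they vanish. Thus $\sigma=0$. In particular, $\R[x,y]$ is dense in $L^2(\nu)$ for each positive measure $\nu$ on $S_0$ with finite moments.

{\it Step 3: removing the factor.} Let $L$ be $\cT$-positive. By (\ref{oncurves}) and Proposition \ref{key}(i), $L(g(\h)^{2N}\,\cdot)$ has a representing measure on $Y$. Put $g_1=g^{2N+2}$. Then $L(g_1(\h)\,\cdot)$ has a representing measure $\mu$ concentrated on $Y\cap\{g(\h)\ne0\}$, and $\h$ maps this set into $S_0$.

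Let $a\in\cT$. The same argument applies to $L(a\,\cdot)$, so the functional $p\mapsto L(ag_1(\h)p(\h))$ is given by a positive measure $\nu_a$ on $S_0$. By Step 2, $\nu_a$ is the image of $a\mu$ under $\h$. For $p\in\R[x,y]$ we have
$$0\le L\big(a(1-g_1p)^2(\h)\big)=L(a)-2\int p\,d\nu_a+\int g_1p^2\,d\nu_a .$$
Let $p$ tend to $g_1^{-1}1_{\{g_1>\varepsilon\}}$ in $L^2((1+g_1)\nu_a)$. This yields
$$L(a)\ge\int_{\{g_1(\h)>\varepsilon\}}a\,g_1(\h)^{-1}d\mu .$$
Taking squares for $a$, we see that $\mu'=g_1(\h)^{-1}\mu$ integrates all of $\cA$. Letting $\varepsilon\to0$, we conclude that $L'=L-\int\cdot\,d\mu'$ is $\cT$-positive. Since $L'(g_1(\h))=0$, it annihilates $g(\h)\cA$. By (\ref{oncurves}), $L'$ has a representing measure on $Y$, and hence so has $L$.
\end{proof}

\section{A compactification}\label{compactification}

Let $S_0\subseteq\R^2$ be closed and semi-algebraic, and equal to the closure of its interior outside a bounded set. Blow up real points at infinity of $\mathbb P^2$ until the curve at infinity and the Zariski closure of $\partial S_0$ together have normal crossings at all real points at infinity. We obtain a smooth projective surface $X\supseteq\C^2$ defined over $\R$. Its {\it boundary} $X\setminus\C^2$ is a tree of smooth rational real curves. Near a real boundary point, the closure $\ov{S_0}$ in $X$ is a union of quadrants. Hence each boundary component either misses $\ov{S_0}$ or meets it in an infinite set; compare \cite[Theorem 4.5]{ps1}.

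Fix an effective very ample divisor $H$ whose support is the boundary, with $x,y\in H^0(X,H)$. Let $s=(s_0,s_1,\dots)$ be a basis of $H^0(X,H)$ consisting of real polynomials, with $s_0=1$, and put $w=\sum s_i^2$. For a tuple $t$ of complex functions we write $|t|^2=\sum|t_i|^2$. Sections of $mH$ are regarded as functions on $\C^2$, with pointwise norm $|f|/|s|^m$. Thus an element of $B_d(S_0)$, as a section of $dH$, has no pole along the components meeting $\ov{S_0}$.

\begin{lem}\label{divisor}
Suppose that $S_0$ satisfies (R) and $B_0(S_0)=\R$. Then there is a connected effective divisor $D\ne0$ in the boundary such that $D\cap\ov{S_0}=\emptyset$, $h^0(X,D)=1$, and $D\cdot D_i=0$ for all components $D_i$ of $D$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the lattice spanned by the boundary components missing $\ov{S_0}$. If $P\in\Gamma$ is effective, then $H^0(X,nP)$ consists of polynomials bounded on $S_0$. So $h^0(X,nP)=1$ for all $n\geq 1$, and $P^2\le0$ by the Riemann--Roch theorem. An arbitrary $P\in\Gamma$, with positive and negative parts $P_\pm$, satisfies $P^2\le P_+^2+P_-^2\le0$.

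Assume that $\Gamma$ is negative definite. For $0\ne f\in B_d(S_0)$ write ${\rm div} f+dH=Q-P$ with effective divisors $P,Q$ having no common component. Then $P\in\Gamma$ and $P^2=(Q-dH)\cdot P\ge-dH\cdot P$. This leaves finitely many possibilities for $P$, so $\dim B_d(S_0)<\infty$ for all $d$, contrary to (R). Hence there is an effective $P\neq 0$ in $\Gamma$ with $P^2=0$. By semidefiniteness it is orthogonal to $\Gamma$. Let $D$ be a connected component of $P$.
\end{proof}

In the next two sections $D$ is as in Lemma \ref{divisor} and $U=X\setminus D$. We denote by $\delta$ the norm of the canonical section $\sigma_D$ of $\cO(D)$ for a smooth metric, and by $\omega=\ddb\log|s|^2$ the Fubini--Study form on $X$.

\section{A plurisubharmonic exhaustion of slow growth}\label{exhaustion}

Put $b(r)=r$ for $0\le r\le1$ and $b(r)=2\log r+1/r$ for $r\ge1$. This function is $C^2$, increasing and concave. For a function $\Phi\ge1$ and $R\ge1$ let $\Phi_R=R\,b(\Phi/R)$. Then $\Phi_R$ increases with $R$, it equals $\Phi$ on $\{\Phi\le R\}$, and
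\begin{align}\label{PhiR}
\min(\Phi,R)\le\Phi_R\le\Phi,\qquad 2R\log(\Phi/R)\le\Phi_R\le2R\log(1+\Phi).
\end{align}
So $\Phi_R$ is $\Phi$, bent to logarithmic growth above the level $R$. The point of the next result is that the curvature lost by bending tends to zero.

\begin{prop}\label{potential}
The surface $U$ is strongly pseudoconvex. There are a continuous plurisubharmonic function $\Phi\ge1$ on $U$, invariant under complex conjugation, and a continuous function $\psi_0$ on $X$ with $\omega':=\omega+\ddb\psi_0\ge0$, such that $c\,\delta^{-\kappa}\le\Phi\le C\delta^{-\kappa}$ for some $\kappa>0$ and
$$\ddb\Phi_R\ge-R^{-1/5}\omega'\quad\text{for all large }R .$$
\end{prop}

\begin{proof}
{\it Step 1: a covering.} Let $W$ be a neighbourhood of $D$ which retracts onto it by deformation. Since $D\cdot D_i=0$, we have $\cO(D)|_W=\exp\alpha$ with $\alpha\in H^1(W,\cO)$. Let $k$ be a common multiple of the multiplicities of $D$, and let $M=\exp(\alpha/k)$. This line bundle is trivial on $D_{\rm red}$, because $D_{\rm red}$ is a tree of rational curves.

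Let $\pi:\tilde W\to W$ be the minimal resolution of the normalization of $\{\zeta\in M:\zeta^k=\sigma_D\}$. As in the semistable reduction of curves, the divisor $E$ of $\zeta$ is reduced, with smooth components $E_i$ and normal crossings, and $\pi^*D=kE$. The map $\pi$ is an unramified cyclic covering outside $E$, and it is monomial in suitable local coordinates. We shrink $W$ and keep only the part of $\tilde W$ around one connected component of $E$.

{\it Step 2: Ueda's obstruction.} Since $\cO(E)=\pi^*M$ is trivial on $E$, there are local equations $\tau_j$ of $E$ with $\tau_j/\tau_l\equiv1 \bmod \tau_j$. They cannot be chosen with $\tau_j/\tau_l\equiv1\bmod\tau_j^k$. For otherwise the polar parts of the $\tau_j^{-k}$ form a section of $\cO(kE)/\cO$. Its trace is a section of $\cO(D)/\cO$; it is defined because $R^1\pi_*\cO=0$, the resolved singularities being toric. As $E$ is compact and connected, a deck transformation multiplies the system $(\tau_j)$ to first order by a constant $k$-th root of unity. So the trace is nonzero. Since $H^1(X,\cO)=0$, this contradicts $h^0(X,D)=1$.

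Choose the $\tau_j$ such that $\tau_j/\tau_l\equiv1\bmod\tau_j^n$ with $n\ge1$ maximal. The cocycle $f_{jl}=\tau_j^{-n}-\tau_l^{-n}$ is holomorphic, and {\it its restriction to $E$ is not a coboundary}. Indeed, if $f_{jl}=f_j-f_l$ on $E$, then the equations $\tau_j(1-f_j\tau_j^n)^{-1/n}$ would contradict the maximality of $n$.

We may assume that each node of $E$ has a neighbourhood which meets only one chart. Write $f_{jl}=a_j-a_l$ with smooth functions $a_j$ vanishing near the nodes. Then
$$\tau=\tau_j(1-a_j\tau_j^n)^{-1/n},\qquad F_0=\tau^{-n}=\tau_j^{-n}-a_j,\qquad\beta=\db F_0=-\db a_j$$
do not depend on $j$. Near each node we take coordinates with $\tau=zz'$. Put
$$\varepsilon=|\tau|^n,\qquad\Lambda=-\log|\tau|,\qquad C_t=\{\tau=t\},$$
and work where $|\tau|$ is small and nonzero.

{\it Step 3: the Poisson equation on $C_t$.} We use the logarithmic coordinates $(z,\log\tau_j)$ near smooth points of $E$ and $(\log z,\log z')$ near nodes. Fix a hermitian metric $\mathfrak g$ whose matrix in these coordinates is smooth and positive definite up to $E$, and is the identity near the nodes. We say that a tensor is $O(\phi)$ if its coefficients in these coordinates, and each of their derivatives, are bounded by $C\phi$. We write $O^*(\phi)$ if a power of $\Lambda$, depending on the derivative, is allowed as a further factor. Note that $\log\tau-\log\tau_j=O(\varepsilon)$.

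The $C_t$ are compact connected real surfaces. They consist of pieces close to the $E_i$, joined by flat cylinders of fixed circumference and of length comparable to $\Lambda$, which we call necks. Let $dA$ be their area element. We claim:
\smallskip

(P) {\it If $f=O^*(|\tau|^a)$ and $\int_{C_t}f\,dA=0$ for all $t$, then there is a function $u=O^*(|\tau|^a)$, real if $f$ is real, with $(\ddb u)|_{C_t}=\big(f+O^*(\varepsilon|\tau|^a)\big)dA$.}
\smallskip

To see this, solve $\frac12\Delta_tu=f$ on each $C_t$ with mean value zero. The $C_t$ have uniformly bounded geometry, and their area and diameter are at most $C\Lambda$. So their Poincar\'e constants are at most $C\Lambda^2$, and interior elliptic estimates bound $u$ and its tangential derivatives as required. For the other derivatives, differentiate the equation and the normalization along the normal lifts of the coordinate fields of $\log t$. The commutators with $\Delta_t$ are tangential operators with coefficients $O(1)$, so induction applies. Finally, the tangent planes of $C_t$ differ from complex lines by $O(\varepsilon)$. Hence $(\ddb u)|_{C_t}$ and $\frac12\Delta_tu\,dA$ differ by $O^*(\varepsilon|\tau|^a)$. This proves (P).

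{\it Step 4: a nearly pluriharmonic function.} We construct a function $F=F_0+O(1)$ such that
\begin{gather}
\ddb F=O(\Lambda^{-2}),\qquad(\ddb F)|_{C_t}=O^*(\varepsilon|\tau|),\label{F1}\\
\int_{C_t}\big(|d(F-F_0)|+|\beta|\big)dA\le C,\qquad\int_{C_t}\big|(\db F)|_{C_t}\big|^2dA\ge c\Lambda^{-1}.\label{F2}
\end{gather}
By Hodge theory, $\beta|_{E_i}=\db u_i+\beta_i$ with a smooth function $u_i$ and an antiholomorphic form $\beta_i$. The $u_i$ are harmonic near the nodes, but their values need not match there. We correct this by a flow through the necks.

Orient the edges of the dual graph of $E$; they correspond to the nodes $P$. The space of complex vectors indexed by the nodes is the direct sum of the cycle space $Q$ and the space of coboundaries $dc=(c_i-c_j)_P$. Let $\Pi$ be the projection onto $Q$. For $q\in Q$ choose, linearly in $q$, harmonic functions $\eta_{i,q}$ on $E_i$ minus the nodes, with the following singularities. If $P$ leads from $E_i=\{z'=0\}$ to $E_j=\{z=0\}$, then $\eta_{i,q}$ has the singular part $q_P\log|z|$ and $\eta_{j,q}$ has the singular part $-q_P\log|z'|$. Such functions exist because the coefficients on each $E_i$ add up to zero. For constants $c_i$ put $v_i=u_i+\eta_{i,q}+c_i$. Near $P$,
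$$v_i=q_P\log|z|+\alpha_P+H_P(z),\qquad v_j=-q_P\log|z'|+\alpha_P'+H_P'(z'),$$
with constants $\alpha_P,\alpha_P'$ and harmonic functions $H_P,H'_P$ vanishing at $0$.

Since $\log|z|+\log|z'|=-\Lambda$, the sums of the first two terms agree if and only if $\Lambda q_P=\alpha_P-\alpha'_P$. This system has the form $\Lambda q=J_0+Jq+dc$, where $J_0$ is the vector of jumps of the $u_i$ and $J$ is a fixed linear map. For large $\Lambda$ it has a solution $q(\Lambda),c(\Lambda)$ which is holomorphic in $1/\Lambda$, and
$$q(\Lambda)=(\Lambda-\Pi J)^{-1}\Pi J_0=\Lambda^{-1}\Pi J_0+O(\Lambda^{-2}).$$
We insert this solution. On the neck at $P$ put $v=q_P\log|z|+\alpha_P+H_P(z)+H'_P(z')$. Away from the nodes let $v$ be the pull-back of $v_i$ under a smooth retraction onto $E_i$, which is the coordinate projection in the charts at the nodes. The two definitions differ by $O(|\tau|)$ on the overlaps, and we patch them by fixed cut-off functions.

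If the parameter $\Lambda$ is kept fixed, then $F_0-v$ is pluriharmonic on the necks and $\ddb(F_0-v)=O(|\tau|)$ elsewhere. The first derivatives of $q$ and $c$ with respect to $\Lambda$ are $O(\Lambda^{-2})$, the second derivatives are $O(\Lambda^{-3})$, and $\log|z|=O(\Lambda)$. So the dependence on $\Lambda$ contributes $O(\Lambda^{-2})$ to $\ddb v$. Each of these contributions contains a factor $\partial\Lambda$, $\db\Lambda$ or $\ddb\Lambda$, whose restriction to $C_t$ is $O(\varepsilon)$. Therefore
$$\ddb(F_0-v)=O(\Lambda^{-2}),\qquad\big(\ddb(F_0-v)\big)|_{C_t}=O(|\tau|).$$
The last form has integral zero by Stokes' theorem. By (P) there is a function $u=O^*(|\tau|)$ such that $F=F_0-v-u$ satisfies (\ref{F1}).

We have $v=O(1)$, and on the necks $\beta=0$ and $|dv|\le C(\Lambda^{-1}+|z|+|z'|)$. This gives the first inequality of (\ref{F2}). Away from the nodes, $(\db F)|_{C_t}=\beta_i+O(\Lambda^{-1})$. This gives the second one if some $\beta_i\ne0$. Now let all $\beta_i$ vanish. If $\Pi J_0=0$, suitable functions $u_i+c_i$ would glue to a continuous function $u_E$ on $E$. The $a_j+u_E$ would then be holomorphic on $E$, and $f_{jl}$ would be a coboundary there. Hence $|q_P|\ge c/\Lambda$ for some $P$. On the middle third of that neck, $(\db F)|_{C_t}=-\frac12q_P\,d\bar z/\bar z+O(|\tau|^{1/3})$, and (\ref{F2}) follows again.

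{\it Step 5: the Levi form.} We identify real $(1,1)$-forms with hermitian forms. Put $\rho_0=\log|F|$ and
$$\gamma=\ov{\db F/F}=O(\varepsilon),\qquad\nu=\partial\rho_0=\tfrac12(\partial F/F+\gamma),\qquad\Theta={\rm Re}\,(\ddb F/F)=O(\varepsilon\Lambda^{-2}).$$
From $\ddb\log F=\ddb F/F-i\,\partial F\wedge\db F/F^2$ we obtain
\begin{align}\label{levi}
\ddb\rho_0=|\gamma|^2-2\,{\rm Re}\,(\nu\bar\gamma)+\Theta .
\end{align}
The norm of $\nu$ is bounded above and below. Let $\xi_1$ be a unit vector in $\ker\nu$, and let $\xi_2\perp\xi_1$ with $\nu(\xi_2)=1$.

On the tangent planes of $C_t$ we have $2\nu=d(F-F_0)/F+\gamma-\bar\gamma$. So their angle with $\ker\nu$ is at most $C\varepsilon(|d(F-F_0)|+|\beta|)$. Hence (\ref{F1}) and (\ref{F2}) give
\begin{align}\label{integrals}
\int_{C_t}|\Theta(\xi_1,\xi_1)|\,dA\le C\varepsilon^2\Lambda^{-2},\qquad\int_{C_t}|\gamma(\xi_1)|^2dA\ge c\,\varepsilon^2\Lambda^{-1}.
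\end{align}
By (\ref{levi}), the matrix of $\ddb\rho_0+\frac32|\partial\rho_0|^2$ in the basis $\xi_1,\xi_2$ has the entries
$$A_{11}=|\gamma(\xi_1)|^2+\Theta(\xi_1,\xi_1),\quad A_{12}=-\gamma(\xi_1)+O(\varepsilon\Lambda^{-2}),\quad A_{22}=\tfrac32+O(\varepsilon).$$
The last two formulas imply $|A_{12}|^2/A_{22}\le\frac34|\gamma(\xi_1)|^2+\varepsilon^2\Lambda^{-3}$ for small $|\tau|$. Consider the smooth function
$$f=\tfrac14|\gamma(\xi_1)|^2+\Theta(\xi_1,\xi_1)-\varepsilon^2\Lambda^{-3}=O(\varepsilon^2).$$
By (\ref{integrals}), its mean value $f_0$ over $C_t$ is at least $c\,\varepsilon^2\Lambda^{-2}$. By (P) there is a real function $u'=O^*(\varepsilon^2)$ with $\ddb u'(\xi_1,\xi_1)=f_0-f+O^*(\varepsilon^3)$. Replace $\rho_0$ by $\rho=\rho_0+u'$. The formulas for $A_{12}$ and $A_{22}$ remain valid, and $A_{11}$ increases by $f_0-f+O^*(\varepsilon^3)$. So now $A_{11}-|A_{12}|^2/A_{22}\ge f_0+O^*(\varepsilon^3)>0$. Thus, for small $|\tau|$,
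\begin{align}\label{rho}
\ddb\rho+\tfrac32|\partial\rho|^2>0,\qquad\ddb\rho=O(\varepsilon),\qquad\rho=-\log\varepsilon+O(1).
\end{align}

{\it Step 6: conclusion.} By (\ref{rho}), the function $\Psi=e^{3\rho/2}$ is strictly plurisubharmonic and comparable to $\varepsilon^{-3/2}$, that is, to $\delta^{-\kappa}$ with $\kappa=3n/(2k)$. Moreover $\ddb\rho$ is positive on $\ker\partial\rho$, so $\ddb\rho(\xi,\xi)\ge-C\varepsilon|\xi||\partial\rho(\xi)|$ for all $\xi$. For a function $\chi$ with $\chi',\chi''>0$ this implies
$$\ddb\chi(\rho)=\chi'\,\ddb\rho+\chi''|\partial\rho|^2\ge-C\,\frac{(\chi')^2}{\chi''}\,\varepsilon^2\mathfrak g .$$
On $\{\Psi\ge R\}$ we have $\Psi_R=\chi(\rho)$ with $0<\chi'\le3R$ and $\chi''=\frac94R^2/\Psi$. Hence $\ddb\Psi_R\ge-C\Psi^{-1/3}\mathfrak g$ there.

Let $\delta_i$ be the norm of the canonical section of $\cO(D_i)$ for a conjugation invariant metric, and put $\psi_0=c\sum\delta_i^{2\eta}$ with $\eta=\kappa/24$ and $c$ small. Then
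$$\omega'\ge\tfrac12\omega+c\sum\nolimits_i\delta_i^{2\eta}|\partial\log\delta_i|^2 .$$
Since $\pi$ is locally monomial, it follows that $\pi^*\omega'\ge c\,\delta^{2\eta}\mathfrak g\ge c\Psi^{-1/12}\mathfrak g$. Therefore $\ddb\Psi_R\ge-CR^{-1/4}\pi^*\omega'$.

Fix a large constant $R_0$. For $x$ near $D$ let $\Phi(x)$ be the maximum of $R_0$ and the values of $\Psi$ at the preimages of $x$ and $\bar x$. Elsewhere put $\Phi=R_0$. Since $b$ is increasing and maxima preserve the curvature inequalities, $\Phi$ has the asserted properties. The sum of $\Psi$ over the preimages is smooth and strictly plurisubharmonic near $D$ and tends to infinity at $D$. So $U$ is strongly pseudoconvex.
\end{proof}

\section{Automatic continuity of positive functionals}\label{continuity}

Let $\cP_m$ be the space of complex polynomials which extend to sections of $mH$ over $U$. For a compact set $\Omega\subseteq U$ put $|f|_{m,\Omega}=\sup_\Omega|f|/|s|^m$. Let $f^*$ denote the polynomial with conjugate coefficients. A positive linear functional $\ell$ on $\R[x,y]$ defines the Hilbert seminorm $\|f\|_\ell=\ell(ff^*)^{1/2}$ on $\C[x,y]$.

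Choose $e\in\N$ such that $eH+D$ is generated by global sections, and let $t$ be a real basis of $H^0(X,eH+D)$. We scale it so that $\theta=\log(|t|^2/|s|^{2e})\ge1$. Then $\theta+2\log\delta$ is bounded, so $\theta$ is comparable to $\log(1+\Phi)$. Fix $c_0\geq 1$. We study positive functionals $\ell$ such that
\begin{align}\label{dom}
\sum\nolimits_i\|t_if\|_\ell^2\le c_0\,\ell(w^eff^*)\quad\text{for all }f\in\C[x,y].
\end{align}

\begin{prop}\label{cont}
(i) There are a compact set $\Omega\subseteq U$ and constants $C_m$ such that for each positive functional $\ell$ satisfying (\ref{dom}) and all large $m$,
$$\|f\|_\ell^2\le C_m\,\ell(w^m)\,|f|_{m,\Omega}^2\quad\text{for }f\in\cP_m .$$
(ii) For large $m$ and any $r$, each holomorphic section of $mH$ on $\{\Phi<r\}$ is a limit of elements of $\cP_m$, locally uniformly on $\{\Phi<r-2\}$.
\end{prop}

The proof needs some preparation. A {\it weight} is a continuous function $\varphi$ on $U$ with $0\le\varphi\le C\log(1+\Phi)$. It is {\it admissible} if $\ddb\varphi\ge-\omega'$. Put $dV=e^{-\psi_0}\omega^2$ and
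$$\|f\|_{m,\varphi}^2=\int_{\C^2}|f|^2|s|^{-2m}e^{-\varphi}dV .$$
An entire function of finite norm extends to a meromorphic section of $mH$ on $X$, with poles of bounded order along $D$ only. So these functions form a finite-dimensional Hilbert space $\cH_m(\varphi)\subseteq\cP_m$. For an orthonormal basis $(e_\nu)$ of it, let
$$N_m(\varphi)=\sum\nolimits_\nu\|e_\nu\|_\ell^2 .$$
This is the squared Hilbert--Schmidt norm of the inclusion of $\cH_m(\varphi)$ into $(\C[x,y],\|\cdot\|_\ell)$. It increases with $\varphi$.

The Ricci form of $\omega$ is bounded. Hence there is an $m_0$ such that, for admissible $\varphi$ and $m\ge m_0$, the measure $|s|^{-2m}e^{-\varphi}dV$ has Lebesgue density $e^{-\psi}$ on $\C^2$ with $\ddb\psi\ge\omega$. We use two classical theorems, see \cite{demailly}.
\smallskip

(H) {\it (H\"ormander.) Let $\varphi$ be admissible, $m\ge m_0$, $\chi\in C_c^\infty(U)$, and let $f$ be a holomorphic section of $mH$ near ${\rm supp}\,\chi$. The distance from $\chi f$ to its orthogonal projection onto $\cH_m(\varphi)$ is at most $\|\,|\db\chi|_\omega f\,\|_{m,\varphi}$.}
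\smallskip

(S) {\it (Skoda \cite{skoda}.) Let $\psi$ be plurisubharmonic, and let $f$ and a finite tuple $t$ be holomorphic, on a pseudoconvex open subset of $\C^2$. If $I=\int|f|^2|t|^{-8}e^{-\psi}<\infty$, then $f=\sum t_if_i$ with holomorphic $f_i$ such that $\sum\int|f_i|^2|t|^{-6}e^{-\psi}\le3I$.}
\smallskip

The next lemma will be applied to the tuple $t$ above and later to other tuples.

\begin{lem}\label{division}
Let $t$ be any finite tuple of complex polynomials and $e\in\N$. Suppose that $\theta=\log(|t|^2/|s|^{2e})$ is a weight and that (\ref{dom}) holds. If $\varphi$ is admissible, $\varphi\le n\theta$ with $n\in\N$, and $m\ge m_0+4e$, then
$$N_m(\varphi)\le(3c_0)^nN_m(3\theta).$$
\end{lem}

\begin{proof}
Put $\varphi_j=j\varphi/n+3\theta$ for $0\le j\le n$. Then $\varphi_{j+1}\le\varphi_j+\theta$ and
$$|s|^{-2m}e^{-\varphi_j-\theta}=|t|^{-8}|s|^{-2(m-4e)}e^{-j\varphi/n}.$$
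By (S), each $f\in\cH_m(\varphi_{j+1})$ can be written as $\sum t_if_i$ with $\sum\|f_i\|^2_{m-e,\varphi_j}\le3\|f\|^2_{m,\varphi_{j+1}}$. The solution of least norm depends linearly on $f$. So for an orthonormal basis $(e_\nu)$ of $\cH_{m-e}(\varphi_j)$,
$$N_m(\varphi_{j+1})\le3\sum\nolimits_{i,\nu}\|t_ie_\nu\|_\ell^2\le3c_0\sum\nolimits_{I,\nu}\|s_Ie_\nu\|_\ell^2,$$
where $s_I=s_{i_1}\cdots s_{i_e}$ and $I$ runs over all $e$-tuples of indices. Since $\sum|s_I|^2=|s|^{2e}$, the map $(f_I)\mapsto\sum s_If_I$ is a contraction from $\bigoplus_I\cH_{m-e}(\varphi_j)$ to $\cH_m(\varphi_j)$. Hence the last sum is at most $N_m(\varphi_j)$. We iterate and use $\varphi\le\varphi_n$.
\end{proof}

\begin{lem}\label{firstround}
There is an $m_1$ such that for $m\ge m_1$ and $a>0$ we have $N_m(\varphi)\le C_{a,m}\,\ell(w^m)$ for all weights $\varphi\le a\Phi$ and all positive $\ell$ satisfying (\ref{dom}).
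\end{lem}

\begin{proof}
For large $m$, Serre's vanishing theorem shows that $\cH_m(3\theta)=H^0(X,mH+3D)$ is spanned by the products of three of the $t_i$ and $m-3e$ of the $s_i$. So (\ref{dom}) gives $N_m(3\theta)\le C_m\ell(w^m)$.

For $j\ge j_0$ put $R_j=2^j$, $n_j=R_j^{6/5}$ and $\varphi_j=R_j^{1/5}\Phi_{R_j}$. These weights increase with $j$, and they are admissible by Proposition \ref{potential}. By (\ref{PhiR}), $\varphi_j\le Cn_j\theta$. Lemma \ref{division} therefore gives a constant $c_1$ such that
\begin{align}\label{expbound}
N_m(\varphi_j)\le N_m(\varphi_{j+1})\le C_m\,e^{c_1n_j}\ell(w^m).
\end{align}
Let $M=e^{c_1+1}$. Choose cut-off functions $\chi_j$ of $\delta$ which equal $1$ on $\{\Phi\le MR_j\}$, are supported in $\{\Phi\le CR_j\}$, and satisfy $|\db\chi_j|_\omega\le CR_j^{1/\kappa}$. Where $\chi_j\neq1$ we have $e^{-\varphi_j}\le(\Phi/R_j)^{-2n_j}\le M^{-2n_j}$. On the supports of $\chi_j$ and $\chi_{j+1}$ we have $\varphi\le CaR_j=o(n_j)$.

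Let $P_jf$ be the projection of $\chi_jf$ onto $\cH_m(\varphi_j)$. For $f\in\cH_m(\varphi)$, the preceding bounds and (H) give
$$\|\chi_jf-P_jf\|^2_{m,\varphi_j}+\|(\chi_{j+1}-\chi_j)f\|^2_{m,\varphi_j}\le C_aM^{-n_j}\|f\|^2_{m,\varphi}.$$
So $P_{j+1}-P_j:\cH_m(\varphi)\to\cH_m(\varphi_{j+1})$ has norm at most $C_aM^{-n_j/2}$. By (\ref{expbound}), its Hilbert--Schmidt norm as a map into $(\C[x,y],\|\cdot\|_\ell)$ is at most $C_{a,m}e^{-n_j/2}\ell(w^m)^{1/2}$. In the same way, that of $P_{j_0}$ is at most $C_{a,m}\ell(w^m)^{1/2}$.

Finally, $|f|^2|s|^{-2m}$ is bounded by a constant times a power of $\Phi$. Hence $\|f-P_jf\|^2_{m,\varphi_j}\le C_fM^{-n_j}$ for large $j$, and $\|f-P_jf\|_\ell\to0$ by (\ref{expbound}). Thus the inclusion map is the sum of the series $P_{j_0}+\sum_j(P_{j+1}-P_j)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cont}]
(i) Fix a large $e'\ge m_1$. For large $R$ let $t^R$ be an orthonormal basis of $\cH_{e'}(\Phi_R)$, and put $\theta_R=\log(|t^R|^2/|s|^{2e'})$. We claim that, with constants independent of $R$,
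\begin{align}\label{bergman}
\Phi_R-C\le\theta_R\le C\Phi .
\end{align}
The upper bound at a point $x$ follows from the mean value inequality on a ball of radius $c\,\delta(x)$, on which $\Phi\le C\Phi(x)$. The lower bound is Demailly's estimate for Bergman kernels, see \cite{demailly}. Namely, let $B\subseteq X$ be a coordinate ball of fixed radius around $x\in\C^2$. The Ohsawa--Takegoshi theorem \cite{ot} extends a value at a point of a bounded pseudoconvex domain, for any plurisubharmonic weight, with an $L^2$ constant depending only on the diameter. It gives a section $f$ on $B\setminus D$ with $|f(x)|^2|s(x)|^{-2e'}=e^{\Phi_R(x)}$ and norm at most $C$. Cut $f$ off and correct it by H\"ormander's theorem on $\C^2$, adding to the weight a cut-off of $2\log|z-x|^2$. For large $e'$ the total weight still has curvature at least $\omega$, and the correction vanishes at $x$. This proves (\ref{bergman}).

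Multiply $t^R$ by a constant so that $\Phi_R\le\theta_R\le C\Phi$. For each $f$, the functional $\ell(ff^*\,\cdot)$ satisfies (\ref{dom}). Lemma \ref{firstround}, applied to this functional and the weight $\Phi_R$, shows that $\ell$ satisfies (\ref{dom}) for $t^R$ and $e'$, with a constant independent of $R$. Also $N_m(3\theta_R)\le C_m\ell(w^m)$ by Lemma \ref{firstround}. Hence Lemma \ref{division} yields, for all large $m$,
\begin{align}\label{secondround}
N_m(j\Phi_R)\le C_m\,e^{c_2j}\,\ell(w^m)\quad\text{for }1\le j\le R^{1/5},
\end{align}
where $c_2>0$ does not depend on $m$, $R$ or $\ell$.

Put $c_3=c_2+2$. Choose $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on $\{\Phi\le c_3\}$, and let $\Omega={\rm supp}\,\chi$. Let $f\in\cP_m$ and $k\in\N$, and take $R\ge k^5$ large. Let $f_j$ be the projection of $\chi f$ onto $\cH_m(j\Phi_R)$, $1\le j\le k$. Since $\Phi_R\ge c_3$ where $\chi\ne1$, (H) gives
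$$\|\chi f-f_j\|_{m,j\Phi_R}\le Ce^{-c_3j/2}|f|_{m,\Omega}.$$
With (\ref{secondround}) we obtain
$$\|f_1\|_\ell\le C_m\ell(w^m)^{1/2}|f|_{m,\Omega},\qquad\|f_{j+1}-f_j\|_\ell\le C_me^{-j}\ell(w^m)^{1/2}|f|_{m,\Omega}.$$
Further, $\|(1-\chi)f\|_{m,k\Phi_R}\le e^{-c_3(k-1)/2}\|f\|_{m,\Phi_R}$. The last norm is finite for large $R$ by (\ref{PhiR}), and it decreases with $R$. So $\|f-f_k\|_\ell\le Ce^{-k}$, where $C$ depends on $f$ and $\ell$ but not on $k$. Adding these estimates and letting $k\to\infty$ proves (i).

(ii) Apply (H) with a cut-off function which equals $1$ on $\{\Phi\le r-1\}$ and is supported in $\{\Phi<r\}$, and with the weight $k\Phi_R$, where $R\ge\max(r,k^5)$. The squared unweighted $L^2$ error on $\{\Phi<r-2\}$ is at most $Ce^{-k}$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{proofkey}

If $u\in\R[x,y]$ is positive on $S_0$, then $u(\h)>0$ on $\cK(\cT)\cap\{g(\h)\ne0\}$. By the Krivine--Stengle Positivstellensatz \cite{marshall} there are $a_0,a_1\in\cT$ and $N\in\N$ such that
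\begin{align}\label{ks}
a_0\,u(\h)=g(\h)^{2N}+a_1 .
\end{align}
We choose $u$ below. Let $L$ be a $\cT$-positive functional and $L_1=L(g(\h)^{2N}\,\cdot)$. For (i) we must show that $L_1(f)\ge0$ whenever $f\in\ov{\cT+q(\h)\cA}$ for all $q\ne0$.

As in \cite{schm2003}, we use the following consequence of Hamburger's theorem. Let $\tilde L$ be nonnegative on a quadratic module $\cM_0$ of an algebra $\cB$, and let $G\in\cB$ and $\gamma>0$. Then
\begin{align}\label{hamb}
\tilde L(aG^{2k})\le C_a\gamma^{2k}\ \ (a\in\cM_0,\,k\in\N)\quad\text{implies}\quad\tilde L(a(\gamma\pm G))\ge0\ \ (a\in\cM_0),
\end{align}
because the sequence $\tilde L(aG^k)$ then has a representing measure on $[-\gamma,\gamma]$.
\smallskip

{\it Case 1: some nonconstant polynomial $v$ is bounded on $S_0$.} Then (ii) holds with $G=v$. Take $u=\gamma^2-v^2$ with $\gamma$ large. For $a\in\cT$, (\ref{ks}) gives
$$L_1(av(\h)^{2k})\le\gamma^2L(aa_0v(\h)^{2k})\le\gamma^{2k+2}L(aa_0).$$
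By (\ref{hamb}), $L_1$ is nonnegative on the quadratic module $\cM$ generated by $\cT$ and $\gamma\pm v(\h)$. By (\ref{F}), $f\in\ov\cM$. So $L_1(f)\ge0$.
\smallskip

{\it Case 2: $B_0(S_0)=\R$.} Now Sections \ref{compactification}--\ref{continuity} apply. Since $\ov{S_0}$ is compact in $U$, the polynomial $u=c_0w^e-\sum t_i^2$ is positive on $S_0$ for large $c_0$. By (\ref{ks}), the functional $\ell(p)=L(a_0w(\h)^ep(\h))$ satisfies (\ref{dom}), and $c_0a_0w(\h)^e-g(\h)^{2N}\in\cT$. Hence Proposition \ref{cont}(i) and the Cauchy--Schwarz inequality give
\begin{align}\label{L1cont}
|L_1(a\,p(\h))|\le\big(c_0L_1(a^2)\,\ell(p^2)\big)^{1/2}\le C_{a,m}|p|_{m,\Omega}
\end{align}
for $a\in\cA$, large $m$ and real $p\in\cP_m$.

Choose $r_0$ with $\Omega\cup\ov{S_0}\subseteq\{\Phi<r_0-2\}$, and put $U'=\{\Phi<r_0\}$. Call a holomorphic function $F$ real if $F(\bar z)=\ov{F(z)}$. Let $\mathcal R_m$ be the space of real holomorphic sections of $mH$ on $U'$. By Proposition \ref{cont}(ii), for large $m$ each of them is a limit of real elements of $\cP_m$, uniformly on $\Omega\cup\ov{S_0}$.

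Next we construct real holomorphic functions $F_1,\dots,F_l$ on $U$ such that the $xF_i$ are holomorphic on $U$ as well, and
\begin{align}\label{bezout}
\sum\nolimits_iF_iF_i'=q_0\quad\text{with some }F_i'\in\mathcal R_m\text{ and }0\ne q_0\in\R[x,y].
\end{align}
Since $U$ is strongly pseudoconvex, it has a proper map onto a Stein space which is biholomorphic outside a compact, possibly empty, curve \cite{grauert}. This curve is algebraic by Chow's theorem. Apply Cartan's Theorem A to the ideal of the image of $U\setminus\C^2$. We get finitely many holomorphic functions on $U$ which vanish on $U\setminus\C^2$, and whose other common zeros in the compact set $\ov{U'}$ lie on that curve. We decompose them into real holomorphic functions and take high powers to obtain the $F_i$.

Let $q_0$ be a high power of a nonzero real polynomial vanishing on the affine part of the compact curve. For large $m$, the local analytic Nullstellensatz shows that $|q_0|^2|s|^{-2m}|F|^{-8}$ is bounded on $U'$. Now (S), applied on the pseudoconvex set $U'\cap\C^2$, gives (\ref{bezout}) with $F_i'$ square integrable for $|s|^{-2m}dV$. These extend to sections on $U'$, and we may replace them by their real components.

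Let $G=(F_1,\dots,F_l,xF_1,\dots,xF_l)$. This map is bounded on $S_0$. On a level set of $G$, either some $F_i$ is nonzero and $x$ is constant, or $q_0=0$. Each polynomial in $x,y,G$ lies in some $\mathcal R_m$, so it is a limit of polynomials which are dominated on $S_0$ by $Cw^m$. This proves (ii).

To prove (i), let $\mathcal R$ be the real algebra of functions generated by $x,y$ and all $F_i,F_i'$. Put $\cB=\cA\otimes_{\R[x,y]}\mathcal R$, where $\R[x,y]$ acts on $\cA$ through $\h$. This algebra is finitely generated. For $a\in\cA$ and $F\in\mathcal R\cap\mathcal R_m$ with $m$ large, define
$$\tilde L(a\otimes F)=\lim\nolimits_nL_1(a\,p_n(\h)),\quad\text{where } p_n\in\cP_m\text{ is real and }|p_n-F|_{m,\Omega}\to0 .$$
By (\ref{L1cont}) the limit exists and does not depend on the $p_n$. It does not depend on $m$ either, since $|\cdot|_{m+1,\Omega}\le|\cdot|_{m,\Omega}$. Products of approximating sequences approximate the product. Hence $\tilde L$ is a well-defined functional on $\cB$. It extends $L_1$ and is nonnegative on the quadratic module $\cM_0$ generated by $\cT$.

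Let $\gamma>\max_j\sup_\Omega|G_j|$. Multiplication by $G_j$ maps $\mathcal R_m$ into itself, so (\ref{L1cont}) gives $|\tilde L(bG_j^k)|\le C_b\gamma^k$ for every $b\in\cB$. By (\ref{hamb}), $\tilde L$ is nonnegative on the quadratic module $\cM$ generated by $\cT$ and all $\gamma\pm G_j$.

For $\xi\in\R^{2l}$ let $\mathcal I_\xi$ be the ideal of $\cB$ generated by the $G_j-\xi_j$. If $\xi_i\neq0$ for some $i\le l$, it contains $\xi_ih_1-\xi_{l+i}$. Otherwise it contains $q_0(\h)$, by (\ref{bezout}). In both cases each $(\cM+\mathcal I_\xi)$-positive functional restricts to a $(\cT+q(\h)\cA)$-positive functional on $\cA$ for some $q\ne0$. So it is nonnegative at $f$. Repeated application of (\ref{F}) gives $f\otimes1\in\ov\cM$, and therefore $L_1(f)\ge0$. \hfill$\Box$

\section{Application to the moment problem in the plane}\label{plane}

We first recall the negative result mentioned in the introduction.

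\begin{lem}\label{stable}
Let $V\subseteq\R^m$ be an irreducible real algebraic set of dimension at least $2$. Let $\cT$ be a finitely generated preordering of $\R[V]$ such that $\cK(\cT)$ is Zariski dense in $V$. If all $B_d(\cK(\cT))$ are finite-dimensional, then $\cT$ does not have (MP).
\end{lem}

\begin{proof}
Let $f=\sum_ja_j^2g_j$, where the $g_j$ are nonzero products of distinct generators of $\cT$. On $\cK(\cT)$ we have $(a_jg_j)^2\le fg_j$. So the $a_jg_j$, and hence the $a_j$, lie in a finite-dimensional space depending only on the degree of $f$. This means that $\cT$ is stable. By \cite[Theorem 5.4]{sch2005}, a stable preordering with $\dim\cK(\cT)\ge2$ does not have (MP).
\end{proof}

\begin{thm}\label{planethm}
Let $\cT$ be a finitely generated preordering of $\R[x,y]$. Suppose that $\cK(\cT)$ has interior points and agrees with the closure of its interior outside a bounded set. Then $\cT$ has (SMP) (resp. (MP)) if and only if both of the following hold:\\
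(i) $\dim B_d(\cK(\cT))=\infty$ for some $d$.\\
(ii) $\cT+q\,\R[x,y]$ has (SMP) (resp. (MP)) for every $q\ne0$.
\end{thm}

\begin{proof}
Combine Lemma \ref{stable} with Theorem \ref{curves} for $\h=(x,y)$.
\end{proof}

Condition (ii) concerns curves only, for which we refer to \cite{sch2003} and \cite{plaumann}.

\begin{exa}\label{mnexample}
\rm Consider the set of Mondal and Netzer,
$$S=\{x\ge1,\ 1\le x^3y+x^6-x\le2\}\cup\{x\ge1,\ 1\le x^3y-x^6-x\le2\}.$$
It is basic closed and equal to the closure of its interior. By \cite[Section 3]{mn}, $B_0(S)=\R$ and $\dim B_1(S)=\infty$.

We show that $S$ is slim. On $S$ we have $y=\pm x^3+x^{-2}+O(x^{-3})$. Suppose that an irreducible curve $V$ violates (\ref{vc}). Then $x\to\infty$ on every complex branch of $V$ at infinity, and $y$ has such an expansion there. So $x:V\to\C$ is finite, say of degree $n\ge1$, and the trace of $y$ is a polynomial in $x$. But this trace equals $kx^3+nx^{-2}+O(x^{-3})$ with $k\in\Z$, which is impossible.

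Now apply Theorem \ref{main} with $\h=(x,y)$, whose fibres are points. It follows that {\it every finitely generated preordering $\cT$ of $\R[x,y]$ with $\cK(\cT)\subseteq S$ has (SMP).} By Corollary \ref{products} and Hamburger's theorem, (SMP) also holds for $S^k$ and $S^k\times\R$, described by the inequalities of the factors $S$. Thus in every dimension $d\ge2$ there is a regular subset of $\R^d$ which has a preordering with (SMP) and no nonconstant bounded polynomial.
\end{exa}

\section{Sharpness of the assumptions}\label{sharp}

\begin{proof}[Proof of the implication (ii)$\to$(i) of Theorem \ref{main}]
Suppose that $S$ is not slim. Then there is an irreducible $V$ of positive dimension such that $S\cap V$ is Zariski dense in $V$ and all $B_d(S\cap V)$ are finite-dimensional. We first find a {\it basic} closed set $S'\subseteq S\cap V$ with the same two properties.

Let $V$ be a curve. Since (\ref{vc}) fails, each point at infinity is real and is approached by a half-branch in $S$. By the Riemann--Roch theorem there is an $f_1\in\R[V]$ with a pole of odd order at each of these points, which tends to $+\infty$ along the chosen half-branches. Take $S'=V\cap\{f_1\ge0,\ x^2+y^2\ge r\}$ with $r$ large.

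Let $V=\R^2$, and let $S_0$ be the closure of the interior of $S$. Multiplication by a polynomial vanishing on $S\setminus S_0$ shows that all $B_d(S_0)$ are finite-dimensional. Take $X$ and $w$ as in Section \ref{compactification}. The complement $X_0$ of the zero set of the section $w$ of $2H$ is affine and contains $X(\R)$. On each boundary component meeting $\ov{S_0}$ choose a general point $\xi_i$ of $\ov{S_0}$, so that $\ov{S_0}$ contains one half of a small disc around $\xi_i$. There is an $f_1\in\R[X_0]$ which is a local equation of the boundary at each $\xi_i$ and is positive on the side of the chosen half. After shrinking the discs, the Weierstrass theorem gives an $f_2\in\R[X_0]$ which is positive at all $\xi_i$ and negative on $X(\R)$ outside the discs. Multiplied by a power of $w$, both become polynomials. Then $S'=\{f_1\ge0,f_2\ge0\}$ is contained in $S_0$ and contains a half-disc at each $\xi_i$. So an element of $B_d(S')$, as a section of $dH$, has no pole along the components meeting $\ov{S_0}$. It is therefore bounded by $Cw^{d/2}$ on $S_0$, and $B_d(S')$ is finite-dimensional.

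Now let $\cA=\R[V][z]$ and $\h=(x,y)$, and let $\cT$ be generated by the polynomials defining $S'$. Then $\cK(\cT)=S'\times\R$. Each $\cT_\lambda$ has (SMP) by Hamburger's theorem. By interpolation in $z$, we have $B_d(S'\times\R)\subseteq\sum_{j\le d}B_d(S')z^j$. So $\cT$ does not have (MP), by Lemma \ref{stable}.
\end{proof}

In Section \ref{exhaustion} it was essential that the curve at infinity is a tree of rational curves. The next result shows that the restriction to pairs cannot be dropped.

\begin{prop}\label{three}
There are $\cA$, $\cT$ and $\h=(h_1,h_2,h_3)$ such that $S=\h(\cK(\cT))$ is a slim closed subset of $\R^3$ and all $\cT_\lambda$ have (SMP), but $\cT$ does not have (SMP).
\end{prop}

\begin{proof}
Let $\Gamma$ be the affine elliptic curve $y^2=x^3+x-1$, with point at infinity $O$, and let $P=(0,i)$. The substitution $(x,y)=(-x',iy')$ turns $P$ into the point $(0,1)$ of $y'^2=x'^3+x'+1$, whose double has $x'=1/4$. So $P$ has infinite order by the Nagell--Lutz theorem. Since $x$ has the divisor $P+\bar P$ on $\Gamma$, the complex algebra
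$$\bigoplus\nolimits_{n\in\Z}H^0(\Gamma,\cO(nP))\,\zeta^n$$
has an involution which extends complex conjugation and satisfies $\zeta^*=x\zeta^{-1}$. Let $\cA$ be its hermitian part, and let $\cT$ be generated by $y^3$.

The coefficient of $\zeta^0$ defines an $\R[\Gamma]$-linear map $\mathsf E:\cA\to\R[\Gamma]$. For $a=\sum f_n\zeta^n\in\cA$ we have $\mathsf E(a^2)=\sum|f_n|^2x^n\ge0$ on $\Gamma(\R)$, because $x>0$ there. Hence $\mathsf E(\cT)$ lies in the cone
$$\mathcal C=\Pos(\Gamma(\R))+y^3\Pos(\Gamma(\R)).$$
If $f=f_0+y^3f_1$ is such a decomposition, both summands lie between $0$ and $f$ on the unbounded arc $y>0$. So $\mathcal C$ meets each finite-dimensional subspace in a closed set, and $\ov{\mathcal C}=\mathcal C$. If $f$ vanishes at the real point where $y=0$, it vanishes there to second order. So $y\notin\mathcal C$, and there is a $\mathcal C$-positive functional $L$ with $L(y)<0$. Then $L\circ\mathsf E$ is $\cT$-positive and negative at $y\in\Pos(\cK(\cT))$. Thus $\cT$ does not have (SMP).

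The complex variety $V$ of $\cA$ is a $\C^\times$-bundle over $\Gamma$. Complete it to the $\mathbb P^1$-bundle $\ov V$ over $\Gamma\cup\{O\}$ associated with $\cO(P-O)$. The real structure extends to $\ov V$. The boundary consists of the fibre over $O$ and two disjoint conjugate sections. Their union $\Sigma$ has no real point. Every complete curve in $\ov V$ meets $\Sigma$, since otherwise $\cO(P-O)$ would become trivial on a finite covering and $P$ would have finite order. For each $n$ there is a nonzero function $f_n$ with divisor at least $-nP+(n-1)O$. Outside $\Sigma$, the function $f_n\zeta^n$ has at most a simple pole along the fibre over $O$. So an infinite-dimensional subspace of $\cA$ consists of functions which are $O(x)$ on $V(\R)$.

Embed $\ov V$ by twice a very ample real divisor supported on the whole boundary. Then no three of its points are collinear. Let $h_1,h_2,h_3$ be generic real linear functions of the affine coordinates. The map $\h$ is finite and birational onto its image, and it extends to a morphism $\ov V\to\mathbb P^3$. For $\xi\in\Sigma$ and a real boundary point $\eta$, the points $\xi,\bar\xi,\eta$ are independent, so $\h(\xi)=\h(\eta)$ imposes four real conditions on $\h$. The pairs $(\xi,\eta)$ depend on three real parameters. Hence no such equality holds for generic $\h$.

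It follows that every curve in $\h(V)$ has a point at infinity which is not a limit of points of $S$. Further, there is a nonzero $a\in\cA$ with $a\cA\subseteq\R[\h]$, and $x$ grows at most polynomially in $\|\h\|$. So some $B_d(S)$ is infinite-dimensional, and $S$ is slim. Since $\h$ is finite, $S$ is closed and all $\cK(\cT_\lambda)$ are finite. In particular, all $\cT_\lambda$ have (SMP).
\end{proof}

{\bf Remarks.} 1. Step 2 in Section \ref{statement} also gives a uniqueness result. If $S\subseteq\R^2$ is slim and equal to the closure of its interior, then a functional has at most one representing measure supported on $S$.

2. Two problems are left open. One is to find the condition which replaces slimness in $\R^m$ for $m\ge3$. The other is to extend Theorem \ref{planethm} to sets which are not slim and have unbounded one-dimensional parts.

\end{document}
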